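# A Short Proof of the Semi-parametric Bernstein–von Mises Theorem for the Heat Equation with Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat equation on the $d$-dimensional torus with unknown scalar diffusivity and unknown absorption function, with the solution observed in white noise. Magra, van der Meulen and van der Vaart proved that, under a rescaled Gaussian prior on the absorption, the marginal posterior of the diffusivity is asymptotically normal in total variation. We give a short, self-contained proof that uses no tests, covering numbers, chaining or higher-order parabolic regularity theory. It works in every dimension, needs less smoothness, and gives a rate.

*MSC:* Primary 62F15; secondary 35R30.
*Keywords:* nonlinear inverse problem, Gaussian prior, efficient score, change of measure.

## 1. Introduction

Let $\mathcal X=\mathbb R^d/\mathbb Z^d$, fix $T>0$, and put $\mathcal Q=\mathcal X\times(0,T)$. A *diffusivity* $\theta>0$, an *absorption* $f:\mathcal X\to(0,\infty)$ and a known initial state $u_0$ determine the solution $u$ of

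$$
\partial_tu=\tfrac\theta2\Delta u-fu\quad\text{on }\mathcal Q,\qquad u(\cdot,0)=u_0. \tag{1}
$$

The data consist of $u$ corrupted by Gaussian white noise $W$ on $L^2(\mathcal Q)$:

$$
X=u+n^{-1/2}W. \tag{2}
$$

We put independent priors on $\theta$ and $f$ and ask for the shape of the marginal posterior of $\theta$ when the data come from a fixed pair $(\theta_0,f_0)$.

Rescaled Gaussian priors for nonlinear inverse problems go back to [12] and are treated systematically in [13]. For (1) with known $\theta$, contraction rates for $f$ are given in [9]. With both parameters unknown the problem is semi-parametric, and Magra, van der Meulen and van der Vaart [11, Theorem 3] proved a Bernstein–von Mises (BvM) theorem for $\theta$ by verifying the conditions of Castillo's general theorem [6]. They derive contraction from tests and metric entropy, and invert it by a local stability estimate and a compactness argument. They then bound an eight-term likelihood remainder uniformly over sieves. Its stochastic terms are handled by chaining, which requires estimates in parabolic Sobolev spaces and leads to the restriction $d\le3$.

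Our Theorem 1 contains their theorem. Its proof has three ingredients.

The first is a change of measure (Proposition 2). If the parameter is drawn from the prior and the data from the model, the residual is exactly white noise, independent of the parameter. One application of the Cauchy–Schwarz inequality carries moment bounds from this situation to the posterior under the true parameter. Every stochastic term we meet is then controlled by a chi-square variable. The principle underlies the evidence lower bound of [7], the information inequalities of [16] and the remote contiguity of [10]. Here we apply it to residuals in directions that depend on the parameter, and this replaces chaining.

The second is averaging (1) in time. This gives elliptic equations that are linear in $(\theta,f)$, and two of them determine both parameters with a global stability bound (Lemmas 2 and 3). Eliminating a coefficient through the quotient of two solutions is familiar from inverse problems with internal data [3]. Obtaining contraction from finite-dimensional projections of the noise follows [8, 14].

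The third is to differentiate the marginal posterior density instead of expanding the likelihood. We shift the prior in the least favourable direction, as in [6], but only infinitesimally, and conclude with the one-dimensional $L^1$ Poincaré inequality [4]. The closest work on this step is by Rosa [15], who proves semi-parametric BvM theorems by integration by parts and Stein's method. His results concern the bounded-Lipschitz distance and parameter spaces of finite, growing dimension, with applications to white noise and histogram models.

Section 2 describes the model and Section 3 states the results. These are proved in Sections 4–6. The PDE estimates we need are proved in Section 7. No result of [11] is used.

### 1.1. Notation

We write $\|\cdot\|_p$ for the $L^p$-norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, on $\mathcal X$ or on $\mathcal Q$. The Sobolev spaces on $\mathcal X$ are $H^s$, $s\in\mathbb R$, and $L^2H^s=L^2(0,T;H^s)$. Constants in $\lesssim$ may depend on the model, the base priors and the true parameter, but not on $n$ or the running parameter. Any further dependence is shown by a subscript.

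We use two standard facts for $s>d/2$ (see [2, Chapter 2]). Multiplication by $f\in H^s$ is bounded on $H^r$ for $0\le r\le s$, with norm $\lesssim\|f\|_{H^s}$. Composition with a smooth function maps bounded subsets of $H^s$ to bounded subsets.

We also use two facts about a centred Gaussian element $G$ of a separable Hilbert space, with reproducing kernel Hilbert space (RKHS) $\mathbb G$ (see [5, Chapter 2]).

* *Fernique's theorem:* $\mathrm Ee^{c\|G\|^2}<\infty$ for some $c>0$.
* *The Cameron–Martin formula:* for $h\in\mathbb G$, the law of $G+h$ has density $\exp(U_h-\frac12\|h\|_{\mathbb G}^2)$ relative to that of $G$, where $U_h$ is a measurable linear functional with $U_h(G)\sim N(0,\|h\|_{\mathbb G}^2)$. Hence $\Pr(G\in h+B)\ge e^{-\|h\|_{\mathbb G}^2/2}\Pr(G\in B)$ for symmetric Borel sets $B$.

## 2. The Statistical Inverse Problem

### 2.1. Parameter Space and Forward Map

Let $\Theta\subset(0,\infty)$ be compact and let $\beta>2+d/2$, so that $H^\beta\subset C^2$. Let $u_0\in C^2(\mathcal X)$ be strictly positive. As in [11], we write $f=\Phi(F)$ for a smooth link function $\Phi:\mathbb R\to(f_{\min},\infty)$, where $f_{\min}>0$, $\Phi'>0$, and all derivatives of $\Phi$ are bounded. The parameter is $\eta=(\theta,F)\in\Theta\times H^\beta$.

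The operator $A_\eta=-\frac\theta2\Delta+f$ is self-adjoint on $L^2(\mathcal X)$, with domain $H^2$ and discrete spectrum in $[f_{\min},\infty)$. Put

$$
u_\eta(t)=e^{-tA_\eta}u_0,\qquad R_\eta v(t)=\int_0^te^{-(t-s)A_\eta}v(s)\,ds .
$$

Then $u_\eta$ is the unique solution of (1), and $R_\eta v$ is the unique solution $z$ of $\partial_tz+A_\eta z=v$ with $z(0)=0$. Subtracting the equations for two parameters gives

$$
u_{\eta'}-u_\eta=R_\eta\big[\tfrac12(\theta'-\theta)\Delta u_{\eta'}-(f'-f)u_{\eta'}\big]. \tag{3}
$$

For $\chi\in C_c^\infty(0,T)$, write $z^\chi=\int_0^T\chi(t)z(\cdot,t)\,dt$ for the time average of a function $z$ on $\mathcal Q$. Integration by parts in (1) gives

$$
A_\eta u_\eta^\chi=u_\eta^{\chi'}. \tag{4}
$$

### 2.2. Observational Model

Let $P_\eta$ be the law of (2) with $u=u_\eta$. Fix the true parameter $\eta_0=(\theta_0,F_0)$, put $f_0=\Phi(F_0)$, and write $P_0$ and $\mathrm E_0$ for probability and expectation under it. Other objects evaluated at $\eta_0$ carry a star, as in $u_*$, $A_*$, $R_*$. For a running parameter $\eta$ we abbreviate

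$$
\tau=\theta-\theta_0,\qquad g=f-f_0,\qquad w=u_\eta-u_*,\qquad r(\eta)=|\tau|+\|F-F_0\|_2 .
$$

The residual $W_\eta=\sqrt n(X-u_\eta)$ is white noise under $P_\eta$. With $W=W_{\eta_0}$ we have $W_\eta=W-\sqrt n\,w$, and the likelihood ratio is

$$
L_\eta=\frac{dP_\eta}{dP_0}=\exp\Big(\sqrt n\langle W,w\rangle-\frac n2\|w\|_2^2\Big).
$$

A prior $\Pi$ gives the posterior $\Pi(d\eta\mid X)=L_\eta\,\Pi(d\eta)/D$, where $D=\int L_\eta\,d\Pi$.

## 3. Semi-parametric BvM for the Diffusivity

### 3.1. Efficient Score and Information

The derivatives of $u_\eta$ at $\eta_0$ with respect to $\theta$ and $F$ are

$$
\dot K=R_*\big[\tfrac12\Delta u_*\big],\qquad Ih=-R_*\big[\Phi'(F_0)h\,u_*\big].
$$

A *least favourable direction* is a solution $\gamma$ of $I^*I\gamma=I^*\dot K$, that is,

$$
\langle\dot K-I\gamma,\,Ih\rangle=0\qquad\text{for all }h\in L^2(\mathcal X). \tag{5}
$$

Given such a $\gamma\in H^\beta$, define

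$$
\ell_\eta=R_\eta\big[\tfrac12\Delta u_\eta+\Phi'(F)\gamma\,u_\eta\big].
$$

Then $\ell_*=\dot K-I\gamma$ represents the efficient score, and $\tilde\imath=\|\ell_*\|_2^2$ is the efficient Fisher information.

**Lemma 1 (Expansions).** *The following hold for $\eta\in\Theta\times H^\beta$.*

1. *We have $\|u_\eta\|_2+\|\ell_\eta\|_2\lesssim1$. If $\theta$ is interior to $\Theta$, then $s\mapsto u_{\theta+s,F-s\gamma}\in L^2(\mathcal Q)$ has derivative $\ell_\eta$ at $s=0$.*
2. *The function $\ell_*$ is bounded, and $\|\ell_\eta-\ell_*\|_2\lesssim r(\eta)$.*
3. *$\|w-\tau\dot K-I(F-F_0)\|_1\lesssim r(\eta)^2$.*
4. *If $\|F\|_{H^\beta}\le M$, then $\|w\|_2\lesssim_M|\tau|+\|F-F_0\|_{H^{-2}}$.*

Fix a nonzero, nonnegative $\psi\in C_c^\infty(0,T)$, and put $a=u_*^\psi$ and $b=u_*^{\psi'}$.

**Lemma 2 (Identifiability).** *Suppose that $u_0$ is not an eigenfunction of $A_*$. Then for all $\tau\in\mathbb R$ and $g\in L^2(\mathcal X)$,*

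$$
|\tau|+\|g\|_2\lesssim\big\|\tfrac\tau2\Delta a-ga\big\|_2+\big\|\tfrac\tau2\Delta b-gb\big\|_2 . \tag{6}
$$

*Moreover, $\tilde\imath>0$.*

The BvM theorem, both here and in [11], assumes that $\gamma$ lies in the RKHS of the prior. The next proposition serves only to check this assumption, and plays no part in the proof of the theorem.

**Proposition 1 (Least Favourable Direction).** *Let $d\le3$ and let $m\ge2$ be an integer. If $F_0\in H^m$ and $u_0\in H^{m+1}$, then (5) has a solution $\gamma\in H^{m-2}$.*

### 3.2. The Bernstein–von Mises Theorem

Let $F'$ be a centred Gaussian element of $H^\beta$ whose RKHS $\mathbb H$ is contained in $H^\alpha$, where $\alpha\ge\beta$. Set

$$
\kappa_n=n^{d/(2\alpha+4+d)},\qquad\varepsilon_n=n^{-\beta/(2\beta+4+d)}.
$$

The conditions $\alpha\ge\beta>2+d/2$ give

$$
\kappa_n\le n\varepsilon_n^2,\qquad\sqrt n\,\varepsilon_n^2\to0. \tag{7}
$$

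Under the prior $\Pi$, the parameter $\theta$ has a Lebesgue density $\nu$ on $\Theta$. Independently, $F$ has the law $\pi_n$ of

$$
\kappa_n^{-1/2}F'=n^{-d/(4\alpha+2d+8)}F'.
$$

**Theorem 1 (Semi-parametric BvM).** *Let $d\ge1$ and $\alpha\ge\beta>2+d/2$. Suppose that $\theta_0$ is interior to $\Theta$, that $\nu$ is positive and continuous at $\theta_0$, and that $u_0$ is not an eigenfunction of $A_*$. Suppose that $F_0$ and a least favourable direction $\gamma$ belong to $\mathbb H$. Put*

$$
\hat\theta_n=\theta_0+\frac{\langle W,\ell_*\rangle}{\tilde\imath\sqrt n},
$$

*so that $\sqrt n(\hat\theta_n-\theta_0)\sim N(0,\tilde\imath^{-1})$ under $P_0$. Then*

$$
\mathrm E_0\Big\|\Pi(\theta\in\cdot\mid X)-N\Big(\hat\theta_n,\frac1{n\tilde\imath}\Big)\Big\|_{\rm TV}\to0 .
$$

*If $\nu$ is Lipschitz near $\theta_0$, the left side is $O(\sqrt n\,\varepsilon_n^2)$.*

Theorem 3 of [11] has the same model, prior and centring, and asserts convergence in probability; its Schrödinger operator is $-A_*$. It assumes in addition that $d\le3$, $\beta>2+d$, $\beta+d/2<\alpha<\xi-4$, $F_0\in H^\xi$ and $u_0\in H^{1+\xi}$. It is therefore a special case of Theorem 1. We also recover the explicit example of [11].

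**Corollary 1.** *Let $d\le3$, $\beta>2+d/2$, $\alpha>\beta+d/2$ and $\xi\ge\alpha+3$. Let $F'=\sum_k(1+\lambda_k)^{-\alpha/2}Z_ke_k$, where $(\lambda_k,e_k)$ is a real orthonormal eigensystem of $-\Delta$ and the $Z_k$ are independent standard normal variables. Let $\theta_0$ and $\nu$ be as in Theorem 1. If $F_0\in H^\xi$, and $u_0\in H^{1+\xi}$ is not an eigenfunction of $A_*$, then the conclusion of Theorem 1 holds.*

*Proof.* Here $F'\in H^\beta$ almost surely and $\mathbb H=H^\alpha$. Proposition 1 with $m=\lceil\alpha\rceil+2$ gives $\gamma\in\mathbb H$. ∎

### 3.3. Change of Measure and Contraction

The assumptions of Theorem 1 are in force in this subsection and in Sections 4 and 5. We compare two joint laws of $(\eta,X)$:

$$
\mathbb P=\Pi(d\eta)\,P_\eta(dX),\qquad\mathbb Q=P_0(dX)\,\Pi(d\eta\mid X).
$$

Under $\mathbb P$, the residual $W_\eta$ is white noise independent of $\eta$. Under $\mathbb Q$, $W$ is white noise, and $\mathrm E_{\mathbb Q}$ is the $P_0$-expectation of the posterior expectation.

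**Proposition 2 (Change of Measure).** *There is a constant $C_0$ such that, for every measurable function $Y\ge0$ of $(\eta,X)$,*

$$
\mathrm E_{\mathbb Q}Y\le e^{C_0\kappa_n}\big(\mathrm E_{\mathbb P}Y^2\big)^{1/2}. \tag{8}
$$

*If $Y$ is chi-square with $k$ degrees of freedom under $\mathbb P$, then*

$$
\mathrm E_{\mathbb Q}Y\lesssim\kappa_n+k. \tag{9}
$$

For $N\ge1$, consider the functions $\chi(t)e(x)$ with $\chi\in\{\psi,\psi',\psi''\}$ and $e$ a trigonometric polynomial of degree at most $N$. Let $\mathcal P_N$ be the orthogonal projection of $L^2(\mathcal Q)$ onto their span. Its rank is $\lesssim N^d$.

**Lemma 3 (Stability Estimate).** *If $\|F\|_{H^\beta}\le M$ and $N\ge1$, then*

$$
r(\eta)\lesssim_MN^2\|\mathcal P_Nw\|_2+N^{-\beta}.
$$

**Proposition 3 (Contraction).** *We have $\mathrm E_{\mathbb Q}\,r(\eta)^2\lesssim\varepsilon_n^2$.*

## 4. Proof of the Semi-parametric BvM (Theorem 1)

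Write $\sigma^2=1/(n\tilde\imath)$. The posterior density of $\theta$ is $\nu p/D$, where

$$
p(\theta)=\int L_{\theta,F}\,\pi_n(dF).
$$

Fix an open interval $\Theta_0\subset\Theta$ around $\theta_0$ on which $\nu$ is bounded away from zero. We show that $p$ nearly solves the differential equation of the $N(\hat\theta_n,\sigma^2)$ density.

### 4.1. The Derivative of the Integrated Likelihood

Let $U=U(F)$ be the Cameron–Martin functional of $\gamma$ for $\pi_n$. Under $\pi_n$ it is centred normal with variance $\kappa_n\|\gamma\|_{\mathbb H}^2$. For $\theta\in\Theta_0$ and small $s$, the Cameron–Martin formula gives

$$
p(\theta+s)=\int L_{\theta+s,F-s\gamma}\,\exp\big(sU-\tfrac12s^2\kappa_n\|\gamma\|_{\mathbb H}^2\big)\,\pi_n(dF).
$$

Differentiating at $s=0$ by Lemma 1(1), we obtain

$$
p'(\theta)=\int S_\eta L_\eta\,\pi_n(dF),\qquad S_\eta=\sqrt n\langle W_\eta,\ell_\eta\rangle+U. \tag{10}
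$$

To justify this, fix $n$ and work in $L^2(P_0)$. The map $v\mapsto\exp(\sqrt n\langle W,v\rangle-\frac n2\|v\|_2^2)$ from $L^2(\mathcal Q)$ to $L^2(P_0)$ is differentiable, and it and its derivative are bounded on bounded sets. By Lemma 1(1), for $|s|\le1$ the $s$-derivative of the integrand thus has norm at most $C_n(1+|U|)e^{|U|}$, which is $\pi_n$-integrable. So $p:\Theta_0\to L^2(P_0)$ has the bounded derivative (10), and is the integral of this derivative. By Fubini's theorem, for almost every $X$ the function $p$ has an absolutely continuous version on $\Theta_0$ that satisfies (10) almost everywhere.

### 4.2. Linearity of the Score

By (5), $\langle\dot K,\ell_*\rangle=\tilde\imath$ and $\langle I(F-F_0),\ell_*\rangle=0$. Since $W_\eta=W-\sqrt n\,w$, the error $Z_\eta:=S_\eta+(\theta-\hat\theta_n)/\sigma^2$ therefore equals

$$
Z_\eta=\sqrt n\,\langle W_\eta,\ell_\eta-\ell_*\rangle-n\,\big\langle w-\tau\dot K-I(F-F_0),\,\ell_*\big\rangle+U .
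$$

Write $\ell_\eta-\ell_*=\|\ell_\eta-\ell_*\|_2\,e_\eta$ with $e_\eta$ a unit vector. By Lemma 1(2) and (3),

$$
\sigma|Z_\eta|\lesssim|\langle W_\eta,e_\eta\rangle|\,r(\eta)+\sqrt n\,r(\eta)^2+|U|/\sqrt n .
$$

Under $\mathbb P$ the variable $\langle W_\eta,e_\eta\rangle$ is standard normal, because $W_\eta$ is independent of $\eta$. So is $U/(\sqrt{\kappa_n}\|\gamma\|_{\mathbb H})$, unless $\gamma=0$, in which case $U=0$. Hence (9) gives

$$
\mathrm E_{\mathbb Q}\langle W_\eta,e_\eta\rangle^2\lesssim\kappa_n,\qquad\mathrm E_{\mathbb Q}U^2\lesssim\kappa_n^2 .
$$

The Cauchy–Schwarz inequality, Proposition 3 and (7) now yield

$$
\sigma\,\mathrm E_{\mathbb Q}|Z_\eta|\lesssim\sqrt{\kappa_n}\,\varepsilon_n+\sqrt n\,\varepsilon_n^2+\kappa_n/\sqrt n\lesssim\sqrt n\,\varepsilon_n^2 . \tag{11}
$$

### 4.3. From the Score to Total Variation

Let $\varphi$ and $G$ be the density and the distribution function of $N(\hat\theta_n,\sigma^2)$. Every compactly supported, absolutely continuous function $q$ satisfies

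$$
\Big\|q-\varphi\int q\Big\|_1\le3\sigma\int\Big|q'(\theta)+\frac{\theta-\hat\theta_n}{\sigma^2}\,q(\theta)\Big|\,d\theta . \tag{12}
$$

Indeed, with $h=q/\varphi$, the left side is at most

$$
\iint|h(x)-h(y)|\,\varphi(x)\varphi(y)\,dx\,dy\le2\int|h'|\,G(1-G).
$$

The Gaussian tail bound gives $2G(1-G)\le3\sigma\varphi$, and $|h'|\varphi$ is the integrand in (12).

Choose $\rho\in C_c^\infty(\Theta_0)$ with $\rho(\theta_0)=\nu(\theta_0)$, and apply (12) to $q=\rho p/D$. By (10),

$$
q'+\frac{\theta-\hat\theta_n}{\sigma^2}\,q=\frac1D\int(\rho'+\rho Z_\eta)\,L_\eta\,\pi_n(dF).
$$

The functions $\rho/\nu$ and $\rho'/\nu$, taken to be zero outside $\Theta_0$, are bounded. The right side of (12) is therefore at most a constant times the posterior mean of $\sigma(1+|Z_\eta|)$. Both $\|q-\nu p/D\|_1$ and $|\int q-1|$ are at most the posterior mean of $|\rho/\nu-1|$. By the triangle inequality,

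$$
\mathrm E_0\|\nu p/D-\varphi\|_1\lesssim\mathrm E_{\mathbb Q}\Big|\frac{\rho(\theta)}{\nu(\theta)}-1\Big|+\sigma+\sigma\,\mathrm E_{\mathbb Q}|Z_\eta| .
$$

The last two terms are $O(\sqrt n\,\varepsilon_n^2)$ by (11). The first tends to zero by Proposition 3, since $\rho/\nu$ is bounded, and is continuous with value $1$ at $\theta_0$. If $\nu$ is Lipschitz near $\theta_0$, this term is $O(\varepsilon_n)$, and $\varepsilon_n\le\sqrt n\,\varepsilon_n^2$. ∎

## 5. Proofs of the Contraction and Stability Results (Section 3.3)

### 5.1. Proof of Proposition 2

We first bound the prior mass near $\eta_0$. The covariance operator of $F'$ in $H^{-2}$ is $\iota\iota^*$, where $\iota:\mathbb H\to H^{-2}$ is the inclusion. By the closed graph theorem, $\iota$ factors continuously through $H^\alpha$. So the covariance operator has eigenvalues $\lambda_j\lesssim j^{-\omega}$, where $\omega=(2\alpha+4)/d>1$. Since $n/\kappa_n=\kappa_n^\omega$,

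$$
\int e^{-n\|F\|_{H^{-2}}^2}\,d\pi_n=\prod_{j\ge1}(1+2\kappa_n^\omega\lambda_j)^{-1/2}\ge\exp\Big(-\frac12\int_0^\infty\log\big(1+C(\kappa_n/x)^\omega\big)\,dx\Big)=e^{-C_1\kappa_n}.
$$

Let $B=\{F:\ n\|F\|_{H^{-2}}^2\le M_0\kappa_n,\ \|F\|_{H^\beta}\le M_0\}$. By Fernique's theorem, the left side above is at most

$$
\pi_n(B)+e^{-M_0\kappa_n}+Ce^{-cM_0^2\kappa_n}.
$$

Hence $\pi_n(B)\ge\frac12e^{-C_1\kappa_n}$ for a large fixed $M_0$.

Put $\mathcal B=\{\eta:\ |\tau|\le n^{-1/2},\ F-F_0\in B\}$. As $B$ is symmetric and $F_0\in\mathbb H$,

$$
\Pi(\mathcal B)\gtrsim n^{-1/2}e^{-\kappa_n\|F_0\|_{\mathbb H}^2/2}\,\pi_n(B),
$$

so that $\Pi(\mathcal B)\ge e^{-C_2\kappa_n}$. By Lemma 1(4), $n\|w\|_2^2\le C_3\kappa_n$ on $\mathcal B$.

Now $d\mathbb Q/d\mathbb P=1/D$, and $\mathrm E_0L_\eta^{-1}=e^{n\|w\|_2^2}$. Restricting the integral that defines $D$ to $\mathcal B$ and applying Jensen's inequality, we find

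$$
\mathrm E_{\mathbb P}\Big(\frac{d\mathbb Q}{d\mathbb P}\Big)^2=\mathrm E_0\frac1D\le\frac1{\Pi(\mathcal B)^2}\int_{\mathcal B}\mathrm E_0L_\eta^{-1}\,d\Pi\le e^{(C_2+C_3)\kappa_n}.
$$

Thus (8) follows from the Cauchy–Schwarz inequality. For chi-square $Y$, Jensen's inequality and (8) give

$$
\exp(\mathrm E_{\mathbb Q}Y/8)\le\mathrm E_{\mathbb Q}e^{Y/8}\le e^{C_0\kappa_n}\big(\mathrm E_{\mathbb P}e^{Y/4}\big)^{1/2}=e^{C_0\kappa_n}2^{k/4},
$$

which proves (9). ∎

### 5.2. Proof of Lemma 3

Using (4) at $\eta$ and at $\eta_0$,

$$
\tfrac\tau2\Delta u_*^\chi-g\,u_*^\chi=(A_*-A_\eta)u_*^\chi=A_\eta w^\chi-w^{\chi'}.
$$

Insert this into (6), with $\chi=\psi$ and $\chi=\psi'$. Since $\Phi'$ is bounded away from zero on compact sets, $\|F-F_0\|_2\lesssim_M\|g\|_2$. It follows that

$$
r(\eta)\lesssim_M\max_{\chi\in\{\psi,\psi',\psi''\}}\|w^\chi\|_{H^2}.
$$

Split the Fourier series of $w^\chi$ at degree $N$. For a trigonometric polynomial $e$ of degree at most $N$ we have $\langle w^\chi,e\rangle=\langle\mathcal P_Nw,\chi e\rangle$. So the low-frequency part has $L^2$-norm $\lesssim\|\mathcal P_Nw\|_2$, and hence $H^2$-norm $\lesssim N^2\|\mathcal P_Nw\|_2$. The high-frequency part has $H^2$-norm $\lesssim N^{-\beta}\|w^\chi\|_{H^{\beta+2}}$, which is $\lesssim_MN^{-\beta}$ by Lemma 4(d) below. ∎

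### 5.3. Proof of Proposition 3

We have $r(\eta)\lesssim1+\|F\|_{H^\beta}$. By (8) and Fernique's theorem, there is $c>0$ such that, for a large fixed $M$,

$$
\mathrm E_{\mathbb Q}\,r(\eta)^2\,1\{\|F\|_{H^\beta}>M\}\lesssim e^{C_0\kappa_n-cM^2\kappa_n}\le e^{-\kappa_n}\lesssim\varepsilon_n^2 .
$$

Take $N=n^{1/(2\beta+4+d)}$, so that $\kappa_n\le N^d$, and write

$$
\sqrt n\,\mathcal P_Nw=\mathcal P_NW-\mathcal P_NW_\eta .
$$

The variable $\|\mathcal P_NW\|_2^2$ is chi-square under $\mathbb Q$, and $\|\mathcal P_NW_\eta\|_2^2$ is chi-square under $\mathbb P$, each with $\lesssim N^d$ degrees of freedom. By (9), $\mathrm E_{\mathbb Q}\|\mathcal P_Nw\|_2^2\lesssim N^d/n$. Lemma 3 then gives

$$
\mathrm E_{\mathbb Q}\,r(\eta)^2\,1\{\|F\|_{H^\beta}\le M\}\lesssim N^{4+d}/n+N^{-2\beta}=2\varepsilon_n^2 .\qquad∎
$$

## 6. Proofs of the Expansions and the Information Results (Section 3.1)

References to (a)–(d) in this section are to Lemma 4.

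### 6.1. Proof of Lemma 1

*Proof of (1).* The bounds follow from (a), in the stronger norm of $L^2H^1$. Let $\eta_s=(\theta+s,F-s\gamma)$. By (3),

$$
\frac{u_{\eta_s}-u_\eta}s=R_\eta\Big[\tfrac12\Delta u_{\eta_s}-\frac{\Phi(F-s\gamma)-\Phi(F)}s\,u_{\eta_s}\Big].
$$

By (a), the right side is bounded in $L^2H^1$, so $u_{\eta_s}\to u_\eta$ in that space. The difference quotient of $\Phi$ tends uniformly to $-\Phi'(F)\gamma$. By (a) again, the right side tends to $\ell_\eta$.

*Proof of (2).* Identity (3), in its two orders, reads

$$
w=R_\eta\big[\tfrac\tau2\Delta u_*-gu_*\big]=R_*\big[\tfrac\tau2\Delta u_\eta-gu_\eta\big]. \tag{13}
$$

Since $|g|\lesssim|F-F_0|$, the first form together with (a) and (c) gives

$$
\|w\|_{L^2H^1}\lesssim r(\eta). \tag{14}
$$

By (c), $\ell_*$ is bounded. Subtracting the equations for $\ell_\eta$ and $\ell_*$ gives

$$
\ell_\eta-\ell_*=R_\eta\Big[\tfrac12\Delta w+\gamma\Phi'(F)w+\gamma\big(\Phi'(F)-\Phi'(F_0)\big)u_*+\tfrac\tau2\Delta\ell_*-g\ell_*\Big].
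$$

Each term in the bracket has $L^2H^{-1}$-norm $\lesssim r(\eta)$. This uses (14), the fact that $\ell_*\in L^2H^1$, and the boundedness of $\gamma$, $u_*$, $\ell_*$, $\Phi'$ and $\Phi''$. Now apply (a).

*Proof of (3).* The second form in (13) gives

$$
w-\tau\dot K-I(F-F_0)=\tfrac\tau2R_*[\Delta w]-R_*\Big[gw+\big(g-\Phi'(F_0)(F-F_0)\big)u_*\Big].
$$

By (a) and (14), the first term has $L^2$-norm $\lesssim r(\eta)^2$, and hence also $L^1$-norm $\lesssim r(\eta)^2$. By Taylor's formula, the last bracket has $L^1$-norm $\lesssim\|g\|_2\|w\|_2+\|F-F_0\|_2^2\lesssim r(\eta)^2$. Finally, $R_*$ is bounded on $L^1(\mathcal Q)$ by (c).

*Proof of (4).* Write $g=\mu\,(F-F_0)$ with $\mu=\int_0^1\Phi'(F_0+s(F-F_0))\,ds$, so that $\|\mu\|_{C^2}\lesssim_M1$. By (c), the function $\mu u_*(t)$, its gradient and its Laplacian are bounded uniformly in $t$. Multiplication by $\mu u_*(t)$ is therefore bounded on $H^2$, and by duality on $H^{-2}$. Apply (b) to the first form in (13). ∎

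### 6.2. Proof of Lemma 2

By (c) and (d), we have $a,b\in C^2$ and $\inf a>0$. By (4), $b=A_*a$. We claim that

$$
\Omega=a\Delta b-b\Delta a=\operatorname{div}\big(a^2\nabla(b/a)\big)
$$

does not vanish identically. If it did, integrating against $b/a$ would show that $b/a$ is constant, so $a$ would be an eigenfunction of $A_*$. In an eigenbasis of $A_*$, the coordinates of $a$ are those of $u_0$ multiplied by the positive numbers $\int\psi(t)e^{-\lambda t}dt$, where $\lambda$ is the corresponding eigenvalue. So $u_0$ would also be an eigenfunction, contrary to assumption.

Now

$$
\tfrac\tau2\,\Omega=a\big(\tfrac\tau2\Delta b-gb\big)-b\big(\tfrac\tau2\Delta a-ga\big),
$$

which bounds $|\tau|$ as claimed in (6). The bound on $\|g\|_2$ follows from $ga=\frac\tau2\Delta a-(\frac\tau2\Delta a-ga)$ and $\inf a>0$.

If $\ell_*=0$, then $\frac12\Delta u_*+\Phi'(F_0)\gamma u_*=0$. Averaging against $\psi$ and $\psi'$ contradicts (6) with $\tau=1$ and $g=-\Phi'(F_0)\gamma$. Hence $\tilde\imath>0$. ∎

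### 6.3. Proof of Proposition 1

We obtain regularity from translation invariance, a device in the spirit of [1]. Let a subscript $y\in\mathbb R^d$ indicate that $(f_0,u_0)$ is replaced by $(f_0(\cdot+y),u_0(\cdot+y))$. This pair is a $C^m$ function of $y$ with values in $L^2\times H^1$.

By (b) and the energy identity, $z\mapsto(\partial_tz+A_yz,\,z(0))$ is an isomorphism from $L^2H^2\cap H^1(0,T;L^2)$ onto $L^2(\mathcal Q)\times H^1$. It is $C^m$ in $y$ in operator norm, because $H^2\subset L^\infty$ for $d\le3$. So is its inverse. Hence the solution $u_{*,y}\in L^2H^2$ and the operator $R_y:L^2(\mathcal Q)\to L^2H^2$ are $C^m$ in $y$. Since $R_y$ is its own adjoint up to time reversal, it is also $C^m$ as an operator from $L^2H^{-2}$ to $L^2(\mathcal Q)$. As $H^2$ is an algebra, it follows that $\dot K_y\in L^2(\mathcal Q)$ and the operators

$$
J_y:H^{-2}\to L^2(\mathcal Q),\qquad J_yk=R_y[k\,u_{*,y}],
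$$

are $C^m$ in $y$.

If $z=J_0k$, averaging in time gives $ka=A_*z^\psi-z^{\psi'}$. Since $1/a\in C^2$, this implies $\|k\|_{H^{-2}}\lesssim\|J_0k\|_2$. By translation the same holds for every $J_y$. Therefore $k\mapsto\|\dot K_y+J_yk\|_2$ has the unique minimiser

$$
k_y=-(J_y^*J_y)^{-1}J_y^*\dot K_y\in H^{-2},
$$

which is $C^m$ in $y$. Uniqueness forces $k_y=k_0(\cdot+y)$. So all derivatives of $k_0$ up to order $m$ lie in $H^{-2}$, that is, $k_0\in H^{m-2}$.

Put $\gamma=k_0/\Phi'(F_0)\in H^{m-2}$. Since $Ih=-J_0(\Phi'(F_0)h)$, the function $\dot K-I\gamma=\dot K+J_0k_0$ is orthogonal to the range of $I$. This is (5). ∎

## 7. PDE Estimates

**Lemma 4.** *The following hold uniformly in $\eta\in\Theta\times H^\beta$.*

* (a) *$\|R_\eta v\|_{L^2H^1}\lesssim\|v\|_{L^2H^{-1}}$ and $\|u_\eta\|_{L^2H^1}\lesssim1$.*
* (b) *$\|R_\eta v\|_{L^2H^2}\lesssim(1+\|f\|_\infty)\|v\|_2$ and $\|R_\eta v\|_2\lesssim(1+\|f\|_\infty)\|v\|_{L^2H^{-2}}$.*
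* (c) *$R_\eta$ has norm at most $T$ on $L^1(\mathcal Q)$ and on $L^\infty(\mathcal Q)$. The functions $u_*$, $\nabla u_*$ and $\Delta u_*$ are bounded, and $\inf u_*>0$.*
* (d) *If $\|F\|_{H^\beta}\le M$ and $\chi\in C_c^\infty(0,T)$, then $\|u_\eta^\chi\|_{H^{\beta+2}}\lesssim_{M,\chi}1$.*

*Proof.* Write $A=A_\eta$. On the eigenspace of an eigenvalue $\lambda$, the operator $R_\eta$ is convolution in time with $e^{-\lambda t}$, a kernel of $L^1$-norm at most $1/\lambda$. Hence

$$
\|A^sR_\eta v\|_2\le\|A^{s-1}v\|_2,\qquad s\in\{0,\tfrac12,1\}. \tag{15}
$$

(a) For functions $h$ on $\mathcal X$,

$$
\|A^{1/2}h\|_2^2=\tfrac\theta2\|\nabla h\|_2^2+\int fh^2\gtrsim\|h\|_{H^1}^2 .
$$

By duality, $\|A^{-1/2}h\|_2\lesssim\|h\|_{H^{-1}}$. Now use (15) with $s=\frac12$, and the energy inequality $\|A^{1/2}u_\eta\|_2^2\le\frac12\|u_0\|_2^2$.

(b) From $\frac\theta2\Delta h=fh-Ah$ and $f_{\min}\|h\|_2\le\|Ah\|_2$ we get $\|h\|_{H^2}\lesssim(1+\|f\|_\infty)\|Ah\|_2$. By duality, $\|A^{-1}h\|_2\lesssim(1+\|f\|_\infty)\|h\|_{H^{-2}}$. Use (15) with $s=1$ and $s=0$.

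(c) With $B$ a standard Brownian motion, the Feynman–Kac formula reads

$$
e^{-tA}h(x)=\mathrm E\Big[h(x+\sqrt\theta B_t)\exp\Big(-\int_0^tf(x+\sqrt\theta B_s)\,ds\Big)\Big].
$$

So $e^{-tA}$ is a contraction on $L^\infty$, and by symmetry on $L^1$. This gives the bounds on $R_\eta$. The formula also gives $e^{-T\|f_0\|_\infty}\min u_0\le u_*\le\max u_0$. Since $u_0\in C^2$, the function $A_*u_*(t)=e^{-tA_*}A_*u_0$ is bounded, and hence so is $\Delta u_*$. Finally, $\nabla u_*$ is the convolution of $\Delta u_*$ with the gradient of the Green function of the torus, and this gradient is integrable.

(d) By (4),

$$
\tfrac\theta2\Delta u_\eta^\chi=f\,u_\eta^\chi-u_\eta^{\chi'}.
$$

Since $\|f\|_{H^\beta}\lesssim_M1$, it follows for $0\le s\le\beta$ that

$$
\|u_\eta^\chi\|_{H^{s+2}}\lesssim_M\|u_\eta^\chi\|_{H^s}+\|u_\eta^{\chi'}\|_{H^s}.
$$

By (a), every time average of $u_\eta$ is bounded in $H^0$, uniformly in $\eta$. Finitely many iterations give the bound in $H^\beta$ for every $\chi$, and one more gives it in $H^{\beta+2}$. ∎
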